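\documentclass{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Sums of four unit fractions and reduced numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elsholtz and Planitzer showed that $\frac mn$ has
$\mathcal O_\varepsilon(n^\varepsilon\min\{n^{3/2}m^{-3/4},n^{8/5}m^{-1}\})$
representations as a sum of four unit fractions. Their proof rests on a parametrization of the solutions and on inequalities found by computer. We give a short proof, from the divisor bound alone, of the stronger estimate
$\mathcal O_\varepsilon(n^{7/5+\varepsilon}m^{-4/5})$.
The main observation is that, for coprime $m$ and $n$, the reduced numerator of $\frac mn-\frac1x$ lies in few residue classes modulo $m$. This improves the dependence on $m$ for three unit fractions so much that it suffices to sum over the smallest of the four denominators.
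\end{abstract}

\maketitle

\section{Introduction}

For $k,m,n\in\mathbb N$, let $f_k(m,n)$ count the solutions in positive integers of
\[
\frac mn=\frac1{a_1}+\cdots+\frac1{a_k},\qquad a_1\le\cdots\le a_k.
\]
The Erd\H{o}s--Straus conjecture asserts that $f_3(4,n)>0$ for all $n\ge2$. This note is about upper bounds. For other aspects of the subject see the survey \cite{BlE}, and for recent progress on lower bounds see \cite{BvD}.

For three unit fractions, Browning and Elsholtz \cite{BE} obtained
$f_3(m,n)\ll_\varepsilon n^\varepsilon(n/m)^{2/3}$. Elsholtz and Tao \cite{ET} reached the exponent $3/5$ for $m=4$ and prime $n$, and Elsholtz and Planitzer \cite{EP1} extended this to
\begin{equation}\label{eq:old3}
f_3(m,n)\ll_\varepsilon n^\varepsilon\,\frac{n^{3/5}}{m^{2/5}}.
\end{equation}
For four unit fractions and fixed $m$, the exponent of $n$ was $5/3$ in \cite{BE} and $28/17$ in \cite{EP1}. Both papers lift a bound for $f_3$ by summing over $a_1$. Elsholtz and Planitzer \cite{EP2} then reached $3/2$ by treating four fractions directly. Their proof uses eleven relative greatest common divisors, five auxiliary parameters, six ``defining sets'' of parameters, and two inequalities selected by a computer search.

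We show that none of this is needed if the bound for $f_3$ is good enough in terms of $m$. Our main theorem is as follows.

\begin{theorem}\label{thm:four}
All $m,n\in\mathbb N$ satisfy
\[
f_4(m,n)\ll_\varepsilon n^\varepsilon\,\frac{n^{7/5}}{m^{4/5}}.
\]
\end{theorem}

There are no solutions unless $m\le4n$, and
\[
\frac{n^{7/5}}{m^{4/5}}
=\frac{n^{3/2}}{m^{3/4}}\cdot\frac1{n^{1/10}m^{1/20}}
=\frac{n^{8/5}}{m}\cdot\Big(\frac mn\Big)^{1/5}.
\]
Hence Theorem~\ref{thm:four} contains the main theorem of \cite{EP2} in its full range.

\begin{corollary}[{\cite[Theorem 1]{EP2}}]\label{cor:EP}
All $m,n\in\mathbb N$ satisfy
\[
f_4(m,n)\ll_\varepsilon n^\varepsilon
\min\bigg\{\frac{n^{3/2}}{m^{3/4}},\frac{n^{8/5}}m\bigg\}.
\]
\end{corollary}

Theorem~\ref{thm:four} follows in a few lines from the next result, which doubles the exponent of $m$ in \eqref{eq:old3} for reduced fractions.

\begin{theorem}\label{thm:three}
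If $\gcd(m,n)=1$, then
\[
f_3(m,n)\ll_\varepsilon n^\varepsilon\bigg(1+\frac{n^{3/5}}{m^{4/5}}\bigg).
\]
\end{theorem}

\begin{remark}
The plan of the proof of Theorem~\ref{thm:three} is that of \cite[Section 3]{ET} and \cite[Section 5]{EP1}. One finds four quantities, each of which almost determines a solution, and bounds their product with one factor squared. Our inequality \eqref{eq:key} is the counterpart of the final inequality in the proof of \cite[Theorem 1]{EP1}. The lifting and the factorization used in Lemma~\ref{lem:defining} appear in \cite{BE}.

There are two changes. First, we use ordinary greatest common divisors in place of patterns and relative greatest common divisors. Second, two of the four quantities are essentially the numerators of $\frac mn-\frac1{a_1}$ and $\frac mn-\frac1{a_3}$, and we count each of them with a saving of a factor $m$. For $a_1$ this saving is obvious. For $a_3$ it comes from Lemma~\ref{lem:numerator}.
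\end{remark}

The proof of Theorem~\ref{thm:four} is complete at the end of Section~\ref{sec:four}. In Section~\ref{sec:more}, which is not needed for Corollary~\ref{cor:EP}, we obtain a little more from the same argument.

\begin{theorem}\label{thm:more}
If $\gcd(m,n)=1$, then
\begin{equation}\label{eq:four-refined}
f_4(m,n)\ll_\varepsilon n^\varepsilon
\bigg(\frac{n^{4/3}}{m^{5/3}}+\frac{n^{6/5}}{m^{3/5}}\bigg).
\end{equation}
Moreover, for all $m,n\in\mathbb N$ and each fixed $k\ge5$,
\begin{equation}\label{eq:k}
f_k(m,n)\ll_{k,\varepsilon}n^\varepsilon\Big(\frac{n^2}m\Big)^{(7/5)\cdot2^{k-5}}.
\end{equation}
\end{theorem}

The constant corresponding to $7/5$ in \cite[Theorem 2]{EP2} is $8/5$. That theorem also makes the dependence on $k$ explicit, which we do not attempt.

Throughout, $d(n)$ is the number of positive divisors of $n$. The number $\varepsilon>0$ is arbitrary and may change from one occurrence to the next. Implied constants depend only on $\varepsilon$ and, in \eqref{eq:k} and its proof, on $k$.

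\section{Reduced numerators}

The only result we quote is the following, see \cite[Theorem 315]{HW}.

\begin{lemmaA}[Divisor bound]
For every $\varepsilon>0$ one has $d(n)\ll_\varepsilon n^\varepsilon$.
\end{lemmaA}

Let $m$ and $n$ be coprime. For an integer $x>n/m$ put
\[
g(x)=\gcd(mx-n,nx),\qquad z(x)=\frac{mx-n}{g(x)},\qquad w(x)=\frac{nx}{g(x)},
\]
so that $\frac mn-\frac1x=\frac{z(x)}{w(x)}$ in lowest terms.

\begin{lemma}\label{lem:numerator}
The number $g(x)$ divides $n^2$. As $x$ runs over the integers with a given value of $g(x)$, the numbers $z(x)$ are distinct and lie in one residue class modulo $m$.
\end{lemma}

\begin{proof}
The first claim follows from $n^2=m\cdot nx-n\cdot(mx-n)$. In particular, $g(x)$ is coprime to $m$. The second claim now follows from $g(x)z(x)=mx-n$.
\end{proof}

\section{Defining quantities for sums of three unit fractions}

Consider the solutions of
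\begin{equation}\label{eq:three}
\frac mn=\frac1a+\frac1b+\frac1c,\qquad a\le b\le c.
\end{equation}
From $\frac1a<\frac mn\le\frac3a$ and $\frac{ma-n}{na}\le\frac2b$ we get
\begin{equation}\label{eq:sizes}
a\le\frac{3n}m,\qquad 0<a-\frac nm\le\frac{2na}{mb}.
\end{equation}
Multiplying \eqref{eq:three} by $nab$ gives
\begin{equation}\label{eq:cleared}
mab=na+nb+\frac{nab}c,
\end{equation}
so $nab/c$ is a positive integer. It follows that $m\le3n$, $a\le3n$, $b\le2na$ and $c\le nab$. Thus $m,a,b,c$ are all bounded by $18n^4$.

\begin{lemma}\label{lem:defining}
If any one of the four numbers $a$, $c$, $ab/c$, $b/c$ is prescribed, then \eqref{eq:three} has $\mathcal O_\varepsilon(n^\varepsilon)$ solutions.
\end{lemma}

\begin{proof}
For integers $A,B,C\ge1$ and $D\ge0$, the equation $AXY=BX+CY+D$ is equivalent to
\[
(AX-C)(AY-B)=BC+AD,
\]
so it has at most $2d(BC+AD)$ integer solutions $(X,Y)$. In each case \eqref{eq:cleared} is an equation of this type in two of the denominators:
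\begin{align*}
(ma-n)\,bc&=na\,b+na\,c &&\text{if $a$ is given},\\
(mc-n)\,ab&=nc\,a+nc\,b &&\text{if $c$ is given},\\
m\,ab&=n\,a+n\,b+D &&\text{if $D=nab/c$ is given},\\
mq\,ab&=n(p+q)\,a+nq\,b &&\text{if $b/c=p/q$ is given in lowest terms}.
\end{align*}
If there is a solution at all, the coefficients are positive integers of size polynomial in $n$, so Lemma~A leaves $\mathcal O_\varepsilon(n^\varepsilon)$ possibilities for these two denominators. They determine the third.
\end{proof}

\section{Upper bounds on sums of 3 and 4 unit fractions}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Given a solution of \eqref{eq:three}, write $g=g(c)$, $z=z(c)$ and define positive integers $h,r,s$ by
\[
h=\gcd(a,b),\qquad a=hr,\qquad \gcd(a+b,ab)=hs.
\]
The number $hs$ divides $a(a+b)-ab=a^2$, and likewise $b^2$. Hence it divides $h^2$, that is, $s\mid h$. Reducing both sides of $\frac{a+b}{ab}=\frac{mc-n}{nc}$ to lowest terms gives $\frac{a+b}{hs}=z$ and $\frac{ab}{hs}=\frac{nc}g$. Therefore
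\begin{equation}\label{eq:relations}
zhs=a+b\le2b,\qquad \frac{ab}c=\frac ng\,hs,\qquad \frac bc=\frac ng\cdot\frac sr.
\end{equation}
Together with \eqref{eq:sizes} this yields
\begin{equation}\label{eq:key}
\Big(a-\frac nm\Big)\cdot\frac zm\cdot h^2\cdot rs
=\Big(a-\frac nm\Big)\cdot\frac{zhs}m\cdot a
\le\frac{4na^2}{m^2}\le\frac{36n^3}{m^4}.
\end{equation}
Put $T=(36n^3/m^4)^{1/5}$. By \eqref{eq:key}, every solution falls into at least one of the following cases. Recall that $g\mid n^2$.
\begin{enumerate}
\item $a-n/m\le T$. Then $a$ takes at most $T+1$ values.
\item $z/m\le T$. By Lemma~\ref{lem:numerator}, $c$ takes at most $d(n^2)(T+1)$ values.
\item $h\le T$. By \eqref{eq:relations} and $s\mid h$, the ratio $ab/c$ takes at most $d(n^2)\sum_{j\le T}d(j)$ values.
\item $rs\le T$. By \eqref{eq:relations}, the ratio $b/c$ takes at most $d(n^2)\sum_{j\le T}d(j)$ values.
\end{enumerate}
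Since $T\le3n$, each of these counts is $\mathcal O_\varepsilon(n^\varepsilon(T+1))$ by Lemma~A. By Lemma~\ref{lem:defining}, each value belongs to $\mathcal O_\varepsilon(n^\varepsilon)$ solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Cancelling a common factor of $m$ and $n$ leaves $f_4(m,n)$ unchanged and decreases the claimed bound, so we may assume that $\gcd(m,n)=1$. Put $N=4n/m$. The smallest denominator $x$ of a solution satisfies $n/m<x\le N$. The other three represent the reduced fraction $z(x)/w(x)$, where $w(x)\le nN\le4n^2$. By Theorem~\ref{thm:three},
\begin{equation}\label{eq:lift}
f_4(m,n)\le\sum_{n/m<x\le N}f_3\big(z(x),w(x)\big)
\ll_\varepsilon n^\varepsilon\bigg(N+(nN)^{3/5}\sum_{n/m<x\le N}z(x)^{-4/5}\bigg).
\end{equation}
By Lemma~\ref{lem:numerator}, the terms with a given value of $g(x)$ involve at most $N$ distinct positive integers $z(x)$. Hence the last sum is at most
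\[
d(n^2)\sum_{j\le N}j^{-4/5}\ll_\varepsilon n^\varepsilon N^{1/5}.
\]
As $N\le4n$, we conclude that
\[
f_4(m,n)\ll_\varepsilon n^\varepsilon\big(N+n^{3/5}N^{4/5}\big)
\ll n^\varepsilon\,\frac{n^{7/5}}{m^{4/5}}.\qedhere
\]
\end{proof}

\section{Further bounds on sums of $k\ge4$ unit fractions}\label{sec:more}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Let $\gcd(m,n)=1$. Dividing \eqref{eq:key} by $a=hr$ gives
\[
\Big(a-\frac nm\Big)\cdot\frac zm\cdot hs\le\frac{4na}{m^2}\le\frac{12n^2}{m^3},
\]
so one of the three factors is at most $3n^{2/3}/m$. The first two are handled as in cases (1) and (2) above. For the third, note that $hs$ and $g$ determine $ab/c$ by \eqref{eq:relations}. Lemma~\ref{lem:defining} therefore gives
\begin{equation}\label{eq:three-second}
f_3(m,n)\ll_\varepsilon n^\varepsilon\bigg(1+\frac{n^{2/3}}m\bigg).
\end{equation}

Now return to the first sum in \eqref{eq:lift}, assuming $m\le4n$, and group its terms by $g(x)$. In each group we apply Theorem~\ref{thm:three} to the term with the smallest $z(x)$, and \eqref{eq:three-second} to the others. By Lemma~\ref{lem:numerator}, the remaining values of $z(x)$, in increasing order, exceed $m,2m,3m,\ldots$. Thus
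\[
f_4(m,n)\ll_\varepsilon n^\varepsilon
\bigg(N+(nN)^{3/5}+(nN)^{2/3}\sum_{j\le N}\frac1{jm}\bigg).
\]
Since $N\ll(nN)^{3/5}$, this proves \eqref{eq:four-refined}.

For \eqref{eq:k} with $k=5$ we may again assume that $\gcd(m,n)=1$ and $m\le5n$. Put $M=5n^2/m\ge1$. We sum \eqref{eq:four-refined} over the smallest denominator $x\le5n/m$, using $w(x)\le M$ and the same grouping. This gives
\begin{align*}
f_5(m,n)&\ll_\varepsilon n^\varepsilon\sum_{n/m<x\le5n/m}
\bigg(\frac{M^{4/3}}{z(x)^{5/3}}+\frac{M^{6/5}}{z(x)^{3/5}}\bigg)\\
&\ll_\varepsilon n^\varepsilon\bigg(M^{4/3}+M^{6/5}\Big(1+\frac{n^{2/5}}m\Big)\bigg)
\ll n^\varepsilon M^{7/5}.
\end{align*}
Finally we use induction on $k$, as in \cite{BE}. If $f_k(m,n)\ll_{k,\varepsilon}n^\varepsilon(n^2/m)^\gamma$ for all $m,n$ and some $\gamma>1$, then
\[
f_{k+1}(m,n)\le\sum_{n/m<x\le(k+1)n/m}f_k(mx-n,nx)
\ll_{k,\varepsilon}n^\varepsilon\Big(\frac{n^2}m\Big)^{2\gamma}\sum_{u\ge1}u^{-\gamma}.
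\]
The series converges, and \eqref{eq:k} follows.
\end{proof}

\end{document}
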